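\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\spcon}{\mathfrak{C}}

\begin{document}

\title{$\lambda_\infty$ \textit{\&} the Spread Constant of a Star: A Short Proof of NP-hardness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parameter $\lambda_\infty$ of Bobkov, Houdr\'e, and Tetali plays the role for vertex expansion that the spectral gap plays for edge expansion. Farhadi, Louis, Singh, and Tetali proved that it is NP-hard to compute, already on weighted stars. Their proof determines the structure of an optimal valuation and then estimates its value case by case.

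\medskip

We give a proof that needs no information about optimal valuations. A star whose center has mass $\pi_0$ and whose spread constant is $\spcon$ satisfies
\[
1+\pi_0/\spcon \;\le\; \lambda_\infty \;\le\; 1/\spcon\,,
\]
because the variance is convex and is at most the second moment. The two bounds meet when the leaves can be split into two sets of equal mass, and otherwise the lower bound supplies the gap needed for hardness.
\end{abstract}

\section{Introduction}

The connectivity of a graph can be measured by asking how much a function on its vertices may vary globally, compared with how much it varies along edges. Let $G=(V,E)$ be a connected graph, let $N(v)$ be the set of neighbors of $v$, and let $\pi$ be a probability distribution on $V$. Bobkov, Houdr\'e, and Tetali \cite{BHT00} defined
\begin{equation}\label{eq:def}
\lambda_\infty(G,\pi)=\inf_{x\in\mathbb{R}^V:\ \Var[x]>0}
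\frac{\sum_{v\in V}\pi_v\max_{u\in N(v)}(x_u-x_v)^2}{\Var[x]}\,,
\end{equation}
and proved Cheeger-type inequalities between this quantity and vertex expansion. Here and below, $\E[x]=\sum_v\pi_vx_v$ and $\Var[x]=\E[x^2]-\E[x]^2$.

A companion parameter is the \emph{spread constant} of Alon, Boppana, and Spencer \cite{ABS98},
\[
\spcon(G,\pi)=\max\bigl\{\Var[x] \;:\; |x_u-x_v|\le 1 \text{ for all } \{u,v\}\in E\bigr\}\,.
\]
It maximizes a convex function over linear constraints, which makes it easier to analyze than the ratio in \eqref{eq:def}.

Louis, Raghavendra, and Vempala \cite{LRV13} connected the approximability of $\lambda_\infty$ to the small-set expansion hypothesis. NP-hardness was established by Farhadi, Louis, Singh, and Tetali \cite[Theorem~1]{FLST20}, by a reduction from {\sc Partition} to weighted stars. We are not aware of another proof. Their analysis has four steps:
\begin{enumerate}
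\item the infimum in \eqref{eq:def} is attained;
\item by a perturbation argument, a minimizer has at most one leaf that is not at maximal distance from the center;
\item a computation with such minimizers gives $\lambda_\infty\ge 1/(1-\pi_0)$, where $\pi_0$ is the mass of the center, and identifies the equality case;
\item two further estimates, depending on the position of the exceptional leaf, separate the {\sc no} instances from this bound.
\end{enumerate}

\subsection{Results \& Organization}

In \S\ref{ssec:hard} we reprove their theorem in full (Theorem~\ref{thm:main}). All four steps are replaced by the inequality $\lambda_\infty\ge 1+\pi_0/\spcon$ of Lemma~\ref{lem:sandwich}. The idea is to bound the ratio in \eqref{eq:def} by a function of the variance alone, \emph{before} optimizing. What remains is a convex maximization over a cube, so only the values $\pm1$ matter and no exceptional leaf appears. The only outside result used is the NP-completeness of {\sc Partition} \cite{K72}.

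The instances in the reduction are those of \cite{FLST20}. That paper also notes the inequality $\lambda_\infty\le1/\spcon$, and its appendix evaluates the spread constant of a star on sign vectors. Maximizing the variance at an extreme point is a standard device for the spread constant; see \cite{ABS98} and \cite[Appendix~A]{FLST20}. Our contribution is the lower bound on $\lambda_\infty$ in terms of $\spcon$, and the observation that it suffices for hardness.

In \S\ref{ssec:exact}, which is not needed for Theorem~\ref{thm:main}, we show that $\lambda_\infty=1/\spcon$ whenever the center is a heaviest vertex. The algorithms and the higher-dimensional embedding results of \cite{FLST20} are outside the scope of this note.

\section{$\lambda_\infty$ of a Star}

Throughout, $S_n$ is the star with center $0$ and leaves $1,\dots,n-1$, where $n\ge2$. In the lemma and proposition below all masses $\pi_v$ are positive, as they are in the reduction. The \emph{imbalance} of the star is
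\[
b=\min_{s\in\{-1,1\}^{n-1}}\Bigl|\sum_{i=1}^{n-1}\pi_is_i\Bigr|\,.
\]

\subsection{Weak NP-hardness}\label{ssec:hard}

\begin{theorem}[{\cite[Theorem~1]{FLST20}}]\label{thm:main}
It is NP-hard to compute $\lambda_\infty$ of a star with rational vertex distribution to polynomially many bits. Specifically, if $L$ is the length of the input, with each $\pi_v$ written as a fraction of binary integers, then it is NP-hard to approximate $\lambda_\infty$ within additive error $2^{-2L}$.
\end{theorem}

We reduce from the following NP-complete problem \cite{K72}.

\begin{problem}[{\sc Partition}]
Given positive integers $p_1,\dots,p_{n-1}$ in binary, decide whether $\sum_i p_is_i=0$ for some signs $s_i\in\{-1,1\}$.
\end{problem}

The whole analysis is in the next lemma.

\begin{lemma}\label{lem:sandwich}
The star $(S_n,\pi)$ has spread constant $\spcon=1-\pi_0-b^2>0$, and
\[
1+\frac{\pi_0}{\spcon}\;\le\;\lambda_\infty\;\le\;\frac1\spcon\,.
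\]
\end{lemma}

\begin{proof}
Both parameters are unaffected by adding a constant to $x$, so fix $x_0=0$. Then $\spcon$ is the maximum of $\Var[x]$ over the cube $[-1,1]^{n-1}$ of leaf values, and it is positive. The function $\Var[x]=\sum_v\pi_v(x_v-\E[x])^2$ is convex, so the maximum is attained at a sign vector. A sign vector has $\E[x^2]=1-\pi_0$, hence $\spcon=1-\pi_0-b^2$.

The ratio in \eqref{eq:def} is invariant under scaling, so we may take $\max_i|x_i|=1$. The center then contributes $\pi_0$ to the numerator, and leaf $i$ contributes $\pi_ix_i^2$. Since $\Var[x]\le\E[x^2]$ and $\Var[x]\le\spcon$, the ratio is
\begin{equation}\label{eq:ratio}
\frac{\E[x^2]+\pi_0}{\Var[x]}\;\ge\;1+\frac{\pi_0}{\Var[x]}\;\ge\;1+\frac{\pi_0}{\spcon}\,.
\end{equation}
At a sign vector of variance $\spcon$ the numerator is $1$, and the ratio is $1/\spcon$.
\end{proof}

\paragraph{The Reduction.}
Given an instance of {\sc Partition}, let $P=\sum_ip_i$, and give the star $S_n$ the masses
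\[
\pi_0=\frac12\,,\qquad \pi_i=\frac{p_i}{2P}\quad(1\le i\le n-1)\,.
\]
This takes polynomial time, and $b=0$ exactly for the {\sc yes} instances.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For these masses, Lemma~\ref{lem:sandwich} says that $2b^2<1$ and
\[
1+\frac1{1-2b^2}\;\le\;\lambda_\infty\;\le\;\frac{2}{1-2b^2}\,.
\]
A {\sc yes} instance therefore has $\lambda_\infty=2$. In a {\sc no} instance, $b$ is a positive integer multiple of $1/Q$, where $Q\le2^L$ is the product of the denominators in the input. Thus $b\ge2^{-L}$, and
\[
\lambda_\infty\;>\;2+2b^2\;\ge\;2+2\cdot2^{-2L}\,.
\]
So an estimate of $\lambda_\infty$ with error at most $2^{-2L}$ exceeds $2+2^{-2L}$ if and only if the answer is {\sc no}.
\end{proof}

\begin{remark}[Other thresholds]
The gap in \cite{FLST20} is stated for an arbitrary threshold $\beta>1$, and Lemma~\ref{lem:sandwich} gives that form too. For rational $\beta>1$, take $\pi_0=1-1/\beta$ and $\pi_i=p_i/(\beta P)$. In a {\sc yes} instance both bounds equal $\beta$. In a {\sc no} instance $b\ge1/(\beta P)$, so
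\[
\lambda_\infty\;\ge\;1+\frac{\beta-1}{1-1/(\beta P^2)}\;>\;\beta+\frac{\beta-1}{\beta P^2}\,.
\]
\end{remark}

\begin{remark}[Spread constant]
For $\pi_0=1/2$ we have $\spcon=1/2$ in {\sc yes} instances and $\spcon\le1/2-2^{-2L}$ in {\sc no} instances. The same reduction therefore shows that $\spcon$ of a star is NP-hard to compute to $2L+2$ bits, which is a second hardness theorem of \cite{FLST20}.
\end{remark}

\subsection{Exact Value for a Heavy Center}\label{ssec:exact}

On the instances used in the proof of Theorem~\ref{thm:main}, the upper bound of Lemma~\ref{lem:sandwich} is in fact the true value.

\begin{proposition}\label{prop:exact}
If $\pi_0\ge\pi_i$ for every leaf $i$, then
\[
\lambda_\infty(S_n,\pi)=\frac1\spcon=\frac1{1-\pi_0-b^2}\,.
\]
\end{proposition}

\begin{proof}
Fix $x_0=0$. By the expression for the ratio in \eqref{eq:ratio}, it suffices to show that
\[
g(x)=\Var[x]-\spcon\cdot\bigl(\E[x^2]+\pi_0\bigr)
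\]
is nonpositive on $[-1,1]^{n-1}$. The coefficient of $x_i^2$ in this quadratic polynomial is
\[
\pi_i(1-\pi_i-\spcon)=\pi_i(\pi_0-\pi_i+b^2)\ge0\,,
\]
so $g$ is convex in each coordinate separately. We can thus move the coordinates to $\pm1$, one at a time, without decreasing $g$. At a sign vector, $g(x)=\Var[x]-\spcon\le0$.
\end{proof}

For rational $\pi$ with a heaviest center, $\lambda_\infty$ is therefore rational. Deciding whether $\lambda_\infty\le t$ for a given rational $t>0$ is NP-complete on these stars: hardness was shown above, and a sign vector of variance at least $1/t$ is a certificate.

The hypothesis cannot be dropped. For $(\pi_0,\pi_1,\pi_2)=(\frac1{10},\frac35,\frac3{10})$ we have $1/\spcon=\frac{100}{81}$, while $x=(0,\frac12,-1)$ has the smaller ratio $\frac{99}{81}$. Thus the exceptional leaf analyzed in \cite{FLST20} does occur, although the hardness proof has no need to locate it.

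\section{Conclusion}

On a star, the hardness of $\lambda_\infty$ follows from the convexity of the variance and the inequality $\Var[x]\le\E[x^2]$. As in \cite{FLST20}, the hardness is weak, since it relies on masses written in binary. The argument uses that the center is adjacent to every other vertex and so sees the longest edge. It does not address trees with the uniform distribution, for which \cite{FLST20} conjectures a polynomial-time algorithm.

\begin{thebibliography}{FLST20}

\bibitem[ABS98]{ABS98}
N.~Alon, R.~Boppana, and J.~Spencer,
\emph{An asymptotic isoperimetric inequality},
Geometric and Functional Analysis \textbf{8} (1998), 411--436.

\bibitem[BHT00]{BHT00}
S.~Bobkov, C.~Houdr\'e, and P.~Tetali,
\emph{$\lambda_\infty$, vertex isoperimetry and concentration},
Combinatorica \textbf{20} (2000), 153--172.

\bibitem[FLST20]{FLST20}
M.~Farhadi, A.~Louis, M.~Singh, and P.~Tetali,
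\emph{$\lambda_\infty$ \& maximum variance embedding: Measuring and optimizing connectivity of a graph metric},
arXiv:2003.05582.

\bibitem[Kar72]{K72}
R.~M.~Karp,
\emph{Reducibility among combinatorial problems},
Complexity of Computer Computations, Plenum Press, 1972, pp.~85--103.

\bibitem[LRV13]{LRV13}
A.~Louis, P.~Raghavendra, and S.~Vempala,
\emph{The complexity of approximating vertex expansion},
54th IEEE Symposium on Foundations of Computer Science, 2013, pp.~360--369.

\end{thebibliography}

\end{document}
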